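\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pred}{\mathcal{P}}
\newcommand{\Bor}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sint}[2]{\mathopen{]\!]}#1,#2\mathclose{]\!]}}

\begin{document}

\title{\bf The penalty term of dynamic concave utilities\\ in an arbitrary filtration}
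\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the minimal penalty of a time-consistent dynamic concave utility with the Fatou property is the expected integral, against a predictable clock, of a convex function of the Girsanov kernel. The filtration is arbitrary, the measures need only be absolutely continuous, and no equivalent measure is assumed to have zero, or even finite, penalty. If $L^1$ is separable, one integrand serves for all measures, and we determine exactly which integrands occur.
\end{abstract}

\section{Introduction}

Coherent and convex risk measures (Artzner et al.\ \cite{ADEH}, F\"ollmer and Schied \cite{FS}, Frittelli and Rosazza Gianin \cite{FR}), and the concave utilities obtained from them by a change of sign, are described in duality by a penalty on probability measures. In a dynamic setting, time-consistency makes this penalty additive over adjacent time intervals; see Bion-Nadal \cite{BN} and F\"ollmer and Penner \cite{FP}. This raises the question whether the penalty is an integral over time.

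Delbaen, Peng and Rosazza Gianin \cite{DPR} gave a positive answer. They showed that
\[
c_{\sigma,\tau}(Q)=E_Q\Big[\int_\sigma^\tau f(t,q_t)\,dt\,\Big|\,\F_\sigma\Big],
\]
where $q$ is the Girsanov kernel of $Q$, under three restrictions: the filtration is Brownian, some equivalent measure has zero penalty, and $Q$ is equivalent to the underlying probability $P$. Their proof truncates the kernel and applies the representation of dominated nonlinear expectations as $g$-expectations, due to Coquet et al.\ \cite{CHMP}.

The coherent case had been treated by Delbaen \cite{D} for continuous martingales. For a Brownian motion together with a Poisson random measure, see Tang and Wei \cite{TW} and Laeven and Stadje \cite{LS}. The discrete-time counterpart is the decomposition into one-step penalties of Cheridito and Kupper \cite{CK}. Cohen \cite{Co} extended \cite{CHMP} to general separable spaces, under a domination condition. More recently, in a Brownian filtration, Zheng \cite{Z} identified $f$ under quadratic domination, and Ferrari et al.\ \cite{FLRZ} showed that the axioms of \cite{DPR} need only be imposed at deterministic times when $P$ has zero penalty.

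\medskip
Our purpose is to remove all three restrictions. We prove that
\[
c_{\sigma,\tau}(Q)=E_Q\Big[\int_\sigma^\tau f(t,q_t)\,dC_t\,\Big|\,\F_\sigma\Big],\qquad Q\ll P,
\]
for a predictable increasing process $C$ and a convex, lower semi-continuous $f$ (Theorem \ref{main}). There may be infinitely many orthogonal martingales, and jumps of any kind. The utility may be indexed by stopping times or by deterministic times only. One pair $(C,f)$ serves for all measures driven by a given noise, and hence for all $Q\ll P$ when $L^1$ is separable. In that case we also prove the converse and, for utilities indexed by stopping times, a uniqueness statement (Theorem \ref{converse}). Examples show that $C$ cannot in general be replaced by $t$, even for Brownian motion, that $f$ need not be proper, and that without separability there may be no single $C$ for all measures.

The proof uses neither truncation nor BSDE. The drift of a submartingale of the utility is an affine function of the Girsanov kernel, and $f$ is obtained as an essential supremum of such functions. The starting point is a primal form of the supermartingale property in \cite{FP} and \cite{BN}. We also use Rao's decomposition of quasimartingales \cite{Rao}, and essential suprema of integrands in the spirit of Bouchitt\'e and Valadier \cite{BV}.

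\medskip
Section \ref{s2} introduces Girsanov kernels in a general filtration. The results are stated and proved in Section \ref{s3}. The facts on martingale representation and measurability that do not involve the utility are proved in the Appendix.

\section{Notation and preliminaries}\label{s2}

Let $(\Omega,\F,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions, with $\F=\F_T$. We take $T<\infty$; the time set $[0,\infty]$ reduces to this case by a deterministic change of time. We write $E$ for $E_P$ and $\int_\sigma^\tau$ for an integral over $(\sigma,\tau]$, and we put $0\cdot\infty=0$. The points $k2^{-j}T$ are called dyadic. The predictable $\sigma$-algebra $\Pred$ on $(0,T]\times\Omega$ is generated by the algebra of \emph{elementary sets}, the finite unions of rectangles $(s,t]\times A$ with $A\in\F_s$. Localizing sequences are a.s.\ eventually equal to $T$. For stochastic calculus we refer to \cite{DM} and \cite{JS}.

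Processes of finite variation are c\`adl\`ag and start at $0$. If such a process $D$ is predictable, its variation is locally bounded, and the terms of its Jordan decomposition $D=D^+-D^-$ are carried by disjoint predictable sets. For a predictable increasing process $C$, put $\pi_C(H)=E[\int_0^T1_H\,dC]$ for $H\in\Pred$. Every finite measure on $\Pred$ that vanishes on evanescent sets is of this form. Moreover $dC'\ll dC$ a.s.\ if and only if $\pi_{C'}\ll\pi_C$, and there is then a predictable density.

Let $Q\ll P$ have density process $Z$. Then $Z$ stays at $0$ from the first time that $Z$ or $Z_-$ vanishes, and $E_Q[\int_0^T\phi\,dC]=E[\int_0^TZ_-\phi\,dC]$ for predictable $\phi\ge0$. Let $Y=Y_0+M+D$ be the canonical decomposition of a bounded semimartingale. The local martingale $M$ has bounded jumps. By Girsanov's theorem \cite[III.3.11, III.3.14]{JS}, the \emph{$Q$-drift} of $Y$, that is, the predictable part of its canonical decomposition under $Q$, is
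\begin{equation}\label{girsanov}
D^Q=D+\int_0^\cdot Z_-^{-1}\,d\langle M,Z\rangle .
\end{equation}
Localization, with bounded and monotone convergence, gives for stopping times $\sigma\le\tau$
\begin{equation}\label{drift}
E_Q[Y_\sigma-Y_\tau\,|\,\F_\sigma]\le E_Q\Big[\int_\sigma^\tau d(D^Q)^-\,\Big|\,\F_\sigma\Big],
\end{equation}
with equality if $D^Q$ is decreasing.

\begin{definition}
A \emph{noise} is a pair $X=(W,\mu)$. Here $W=(W^k)_{k\in I}$ is an at most countable family of pairwise orthogonal continuous local martingales, and $\mu$ is an integer-valued random measure \cite[II.1.13]{JS} on $(0,T]\times\Xi$, with $\Xi$ Polish, whose compensator $\nu$ satisfies $\nu(\{t\}\times\Xi)\in\{0,1\}$.
\end{definition}

The last condition is a normalization, which can always be achieved by adding one mark to $\Xi$. Let $S$ be the disjoint union of $I$ and $\Xi$, and set
\[
m(dt,dx)=\sum_{k\in I}d\langle W^k\rangle_t\,\delta_k(dx)+\nu(dt,dx).
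\]
For a function $h$ on $S$, let $\Phi(h)=h^2$ on $I$ and $\Phi(h)=h^2/(1+|h|)$ on $\Xi$. A \emph{predictable function} is a real $\Pred\otimes\Bor(S)$-measurable function $h$. It is \emph{integrable} if, a.s., $\int\Phi(h)\,dm<\infty$ and $\int h(t,x)\,\nu(\{t\},dx)=0$ for all $t$. In this case
\[
h\bullet X=\sum_{k\in I}\int_0^\cdot h(t,k)\,dW^k_t+\int_0^\cdot\!\!\int_\Xi h(t,x)\,(\mu-\nu)(dt,dx)
\]
is a local martingale with jumps $\int h(t,x)\,\mu(\{t\},dx)$, and it determines $h$ up to a $P\otimes m$-null set. A local martingale $N$ is \emph{driven by $X$} if $N=N_0+h\bullet X$ for some integrable $h$. The noise is \emph{complete} if it drives every local martingale.

\begin{proposition}\label{noise}
Every sequence of local martingales is driven by a common noise. If $L^1(\F_T)$ is separable, there is a complete noise.
\end{proposition}

This is classical in substance; a proof is included in the Appendix.

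\medskip
A \emph{clock} for $X$ is an integrable predictable increasing process $C$ such that
\[
m(dt,dx)=\kappa_t(dx)\,dC_t
\]
for a predictable kernel $\kappa$. Choose a predictable function $w>0$ with $E[\int w\,dm]<\infty$ and put $C^0_t=\int_0^t\int_Sw\,dm$. By disintegration (see \cite[II.1.8]{JS}), an integrable predictable increasing $C$ is a clock if and only if $dC^0\ll dC$. We choose $\kappa$ so that $\int w\,d\kappa_t<\infty$ and $\kappa_t(\Xi)\Delta C_t\le1$ everywhere. The dependence on $\omega$ is usually omitted.

Given a clock, let $V_t$ be the Orlicz space of the $\kappa_t$-classes of Borel functions $q$ on $S$ with $\int\Phi(q)\,d\kappa_t<\infty$, normed by
\[
\|q\|=\inf\Big\{a>0:\int\Phi(q/a)\,d\kappa_t\le1\Big\}.
\]
It is $L^2$ over $I$ and $L^1+L^2$ over $\Xi$. Its dual $V_t^*$ consists of the $z\in L^2(\kappa_t)$ that are essentially bounded on $\Xi$. Writing $(z|q)=\int zq\,d\kappa_t$, we have
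\[
|(z|q)|\le\|z\|_*\|q\|,\qquad\text{where }\|z\|_*=2\|z\|_{L^2(\kappa_t)}+2\|z1_\Xi\|_{L^\infty(\kappa_t)}.
\]
The possible values of a Girsanov kernel form the closed convex set
\[
K_t=\Big\{q\in V_t:\ q\ge-1\text{ on }\Xi,\ \text{ and }\int_\Xi q\,d\kappa_t=0\text{ if }\Delta C_t>0\Big\}.
\]
We say that $Q\ll P$ is driven by $X$ if its density process is of the form $Z=Z_0+h\bullet X$. The \emph{kernel} of $Q$ is then $q=1_{\{Z_->0\}}h/Z_-$, so that
\[
Z=Z_0+(Z_-q)\bullet X .
\]
Since $Z\ge0$, we have $q_t\in K_t$ outside a $\pi_C$-null set, on which we put $q_t=0$.

\begin{definition}
A \emph{convex integrand} is a family of convex, lower semi-continuous functions $f(t,\omega,\cdot):V_t(\omega)\to[0,+\infty]$, equal to $+\infty$ outside $K_t(\omega)$, which is predictable in the following sense. For every real $\Pred\otimes\Bor(\R)\otimes\Bor(S)$-measurable $h$, the map
\[
(t,\omega,\vartheta)\longmapsto f(t,\omega,h(t,\omega,\vartheta,\cdot))
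\]
is $\Pred\otimes\Bor(\R)$-measurable, where $f=+\infty$ outside $V_t(\omega)$.

An \emph{affine integrand} is a function $\ell(t,q)=(z_t|q)-g_t$, where $g$ is a real predictable process and $z$ is a predictable function with $z_t\in V_t^*$.
\end{definition}

In the filtration of a $d$-dimensional Brownian motion, that Brownian motion is a complete noise and $C_t=t$ is a clock. Then $V_t=K_t=\R^d$, and predictability of $f$ means $\Pred\otimes\Bor(\R^d)$-measurability. If an independent Poisson random measure with intensity $dt\,n(dx)$ is added, $C_t=t$ is still a clock, and $V_t=\R^d\times(L^1+L^2)(n)$.

The next three lemmas hold for any noise and any clock. Their proofs are in the Appendix.

\begin{lemma}\label{projection}
Let $M$ be a local martingale with bounded jumps. There is a predictable function $z$ with $z_t\in V_t^*$ such that $d\langle M,h\bullet X\rangle_t=(z_t|h_t)\,dC_t$ for every integrable $h$. If $M=z'\bullet X$, then $z=z'$ a.e.
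\end{lemma}

\begin{lemma}\label{supremum}
Every nonempty family $\mathcal L$ of affine integrands contains a sequence $(\ell^n)$ such that, for each $\ell\in\mathcal L$, we have $\pi_C$-a.e.\ that $\ell(t,\cdot)\le\sup_n\ell^n(t,\cdot)$ on all of $V_t$.
\end{lemma}

\begin{lemma}\label{minorant}
Let $f$ be a convex integrand, $q$ a predictable function with $q_t\in K_t$, and $\beta$ a real predictable process with $\beta_t<f(t,q_t)$. There is an affine integrand $\ell$ such that, $\pi_C$-a.e., $\ell(t,\cdot)\le f(t,\cdot)$ and $\ell(t,q_t)=\beta_t$.
\end{lemma}

\section{Representation of the penalty term in an arbitrary filtration}\label{s3}

Let $\T$ be a set of $[0,T]$-valued stopping times that contains the constants and is stable under $\wedge$ and $\vee$. The main cases are the deterministic times and the set of all stopping times. By a \emph{dynamic concave utility} we mean a family of maps $u_{\sigma,\tau}:L^\infty(\F_\tau)\to L^\infty(\F_\sigma)$, for $\sigma\le\tau$ in $\T$, with the following properties, labelled as in \cite{DPR}.
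\begin{itemize}
\item[(a)] $u_{\sigma,\tau}$ is increasing.
\item[(b)] $u_{\sigma,\tau}(\xi+\eta)=u_{\sigma,\tau}(\xi)+\eta$ for $\eta\in L^\infty(\F_\sigma)$.
\item[(c)] $u_{\sigma,\tau}$ is concave.
\item[(d)] $u_{\sigma,\tau}(0)=0$.
\item[(e)] If $\xi_n\downarrow\xi\in L^\infty(\F_\tau)$, then $u_{\sigma,\tau}(\xi_n)\downarrow u_{\sigma,\tau}(\xi)$.
\item[(f)] $u_{\sigma,\upsilon}=u_{\sigma,\tau}\circ u_{\tau,\upsilon}$ for $\sigma\le\tau\le\upsilon$ in $\T$.
\item[(g)] $u_{\sigma,\tau}(1_A\xi+1_{A^c}\eta)=1_Au_{\sigma,\tau}(\xi)+1_{A^c}u_{\sigma,\tau}(\eta)$ for $A\in\F_\sigma$.
\end{itemize}
By (b), (d) and (f), $u_{\sigma,\tau}$ is the restriction of $u_\sigma=u_{\sigma,T}$. The acceptance sets and the minimal penalty are
\[
\A_{\sigma,\tau}=\{\xi\in L^\infty(\F_\tau):u_\sigma(\xi)\ge0\},\qquad
c_{\sigma,\tau}(Q)=\esssup_{\xi\in\A_{\sigma,\tau}}E_Q[-\xi\,|\,\F_\sigma],
\]
where $Q\ll P$ and the essential supremum is taken under $Q$. The family is directed upwards by (g), so
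\begin{equation}\label{mean}
E_Q[1_Ac_{\sigma,\tau}(Q)]=\sup_{\xi\in\A_{\sigma,\tau}}E_Q[-1_A\xi],\qquad A\in\F_\sigma .
\end{equation}
Let $\Q_\sigma=\{Q\ll P:Q=P\text{ on }\F_\sigma\}$. The dual representation of Detlefsen and Scandolo \cite{DS} (see also \cite{BN}) states that
\begin{equation}\label{dual}
u_{\sigma,\tau}(\xi)=\essinf_{Q\in\Q_\sigma}\{E_Q[\xi\,|\,\F_\sigma]+c_{\sigma,\tau}(Q)\},
\end{equation}
and the family on the right is directed downwards.

We do \emph{not} impose the remaining assumption of \cite{DPR}, namely
\begin{itemize}
\item[(h)] $c_{0,T}(P)=0$.
\end{itemize}
We call $u$ \emph{sensitive} if the only $\xi\le0$ in $\A_{0,T}$ is $0$. This holds whenever some $Q\sim P$ has zero penalty.

\begin{theorem}\label{main}
Let $u$ be a dynamic concave utility and let $X$ be a noise.
\begin{itemize}
\item[(i)] There are a clock $C$ for $X$ and a convex integrand $f$ such that, for all $\sigma\le\tau$ in $\T$ and every $Q\ll P$ driven by $X$,
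\begin{equation}\label{rep}
c_{\sigma,\tau}(Q)=E_Q\Big[\int_\sigma^\tau f(t,q_t)\,dC_t\,\Big|\,\F_\sigma\Big]\qquad Q\text{-a.s.}
\end{equation}
\item[(ii)] If $X$ is complete, then \eqref{rep} holds for every $Q\ll P$, and for $\xi\in L^\infty(\F_\tau)$
\begin{equation}\label{repu}
u_{\sigma,\tau}(\xi)=\essinf_{Q\in\Q_\sigma}E_Q\Big[\xi+\int_\sigma^\tau f(t,q_t)\,dC_t\,\Big|\,\F_\sigma\Big].
\end{equation}
\item[(iii)] If (h) holds, every clock for $X$ can be used in (i), and one can take $f(t,0)=0$. Every clock can also be used if $X$ is complete and $u$ is sensitive.
\end{itemize}
\end{theorem}

Call a predictable set $\Lambda$ \emph{forbidden} if, for all $\sigma\le\tau$ in $\T$ and all $Q\ll P$, the interval $\sint{\sigma}{\tau}$ misses $\Lambda$, $Q$-a.s.\ on $\{c_{\sigma,\tau}(Q)<\infty\}$. Formula \eqref{rep} remains true if $f$ is replaced by $+\infty$ on a forbidden set. If some $Q\sim P$ has $c_{0,T}(Q)<\infty$, every forbidden set is evanescent.

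\begin{theorem}\label{converse}
Let $X$ be a complete noise and let $C$ be a clock for $X$.
\begin{itemize}
\item[(i)] For a convex integrand $f$, formula \eqref{repu} defines a dynamic concave utility if and only if
\begin{equation}\label{norm}
\essinf_{Q\in\Q_\sigma}E_Q\Big[\int_\sigma^Tf(t,q_t)\,dC_t\,\Big|\,\F_\sigma\Big]=0\qquad\text{for all }\sigma\in\T .
\end{equation}
The minimal penalty of this utility is then given by \eqref{rep}.
\item[(ii)] Let $\T$ be the set of all stopping times and $u$ a dynamic concave utility. There is a forbidden set $\Lambda$ such that any two convex integrands $f,f'$ satisfying \eqref{rep} have $f(t,\cdot)=f'(t,\cdot)$, $\pi_C$-a.e.\ outside $\Lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be complete and let $\T$ be the set of all stopping times.
\begin{itemize}
\item[(i)] For each clock $C$, formula \eqref{rep} is a bijection between the dynamic concave utilities satisfying (h) and the convex integrands with $f(t,0)=0$, taken modulo $\pi_C$-null sets.
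\item[(ii)] For a positively homogeneous dynamic concave utility, with or without (h), the integrand in Theorem \ref{main} can be chosen with values in $\{0,+\infty\}$. Thus the measures with zero penalty are described by pointwise closed convex constraints on their kernels.
\end{itemize}
\end{corollary}

\begin{remark}\rm
For a Brownian motion and $C_t=t$, Theorem \ref{main}(iii) gives the theorem of \cite{DPR}, now for all $Q\ll P$. It also gives the formula with $dt$ for sensitive utilities in any Brownian--Poisson filtration. Corollary \ref{cor}(ii) extends the description of $m$-stable sets in \cite{D} to filtrations with jumps.

Assumption (d) is harmless. If it is dropped, put $x_\sigma=u_{\sigma,T}(0)$. Then $u_{\sigma,\tau}(\,\cdot+x_\tau)-x_\sigma$ satisfies (a)--(g), and the conjugate of $u_{\sigma,\tau}$ is the right side of \eqref{rep} plus $E_Q[x_\sigma-x_\tau|\F_\sigma]$.
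\end{remark}

\begin{remark}\rm
\emph{Without (h) the clock must be allowed to depend on $u$.} In the filtration of a real Brownian motion $B$ with local time $L$ at $0$, take $C_t=t+L_t$ and $f(t,q)=1_{\{B_t=0\}}$. For $A=\{L_T-L_\sigma<\varepsilon\}$, the strong Markov property gives $P(A|\F_\sigma)>0$ a.s. The densities $1_A/P(A|\F_\sigma)$ show that \eqref{norm} holds. So there is a dynamic concave utility with
\[
c_{\sigma,\tau}(Q)=E_Q[L_\tau-L_\sigma\,|\,\F_\sigma].
\]
Here $P$ has finite penalty. A formula with $dt$, applied to $Q=P$, would give $dL\ll dt$, which is false.

\emph{The integrand need not be proper.} In the same filtration take $C_t=t+1_{\{t=T\}}$. Let $f=+\infty$ if $t=T$ and $B_T\le0$, and $f=0$ otherwise. The same argument with $A=\{B_T>0\}\cup\{\sigma=T\}$ gives \eqref{norm}. Now $c_{0,t}=0$ for $t<T$, while $c_{0,T}(Q)=+\infty$ whenever $Q(B_T\le0)>0$. In any representation $(C',f')$ with noise $B$, the integral over $(0,T)$ therefore vanishes. Since $V_T=\{0\}$ where $\Delta C'_T>0$, we must have $f'(T,\cdot)\equiv+\infty$ a.s.\ on $\{B_T\le0\}$.
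\end{remark}

\begin{remark}\rm
\emph{Without separability there may be no single clock for all measures, even under (h).} Let $(\varepsilon_t)_{0<t\le T}$ be independent symmetric signs, and use the usual augmentation of their natural filtration. The penalty of $u_\sigma(\xi)=-\log E[e^{-\xi}|\F_\sigma]$ is the conditional relative entropy. If $Q^t$ has density $1+\varepsilon_t/2$, then $c_{s,t}(Q^t)$ is the same positive constant for all $s<t$. Suppose that all these penalties were expected integrals of nonnegative processes against one $C$. Letting $s\uparrow t$ would give $P(\Delta C_t>0)>0$ for every $t$. But a c\`adl\`ag process has at most countably many fixed times of discontinuity.
\end{remark}

The proof of Theorem \ref{main} has three steps. We first bound the penalty from below by drifts of submartingales of $u$. We then show that these submartingales determine the penalty. Finally we dominate the negative parts of their drifts by one clock.

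We will use three elementary facts.
\begin{itemize}
\item[(U1)] $u_\sigma(\xi)=u_\tau(\xi)$ on $A=\{\sigma=\tau\}$. Indeed, if $\sigma\le\tau$, then $1_Au_\tau(\xi)$ is $\F_\sigma$-measurable, so $1_Au_\sigma(\xi)=u_\sigma(1_Au_\tau(\xi))=1_Au_\tau(\xi)$. In general, compare both times with $\sigma\wedge\tau$.
\item[(U2)] $\A_{\sigma,\tau}+\A_{\tau,\upsilon}\subset\A_{\sigma,\upsilon}$, by (a), (b) and (f).
\item[(U3)] If $(\xi_n)$ is uniformly bounded and $\xi_n\to\xi$ a.s., then $u_\sigma(\xi)\ge\limsup_nu_\sigma(\xi_n)$, by (a) and (e).
\end{itemize}

A \emph{$u$-submartingale} is a bounded, adapted, right-continuous process $Y$ such that $Y_t-Y_s\in\A_{s,t}$ for all deterministic $s\le t$. Let $\Y$ be the set of $u$-submartingales that are $P$-semimartingales.

\begin{lemma}\label{stable}
Let $Y,Y^1,\dots,Y^n$ be $u$-submartingales.
\begin{itemize}
\item[(i)] If $\sigma\in\T$ and $\theta\ge\sigma$ is any stopping time, then $Y_\theta-Y_\sigma\in\A_{\sigma,T}$. Moreover $Y$ stopped at any stopping time is a $u$-submartingale.
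\item[(ii)] If $H_1,\dots,H_n$ are disjoint elementary sets, then $\sum_i\int_0^\cdot1_{H_i}\,dY^i$ is a $u$-submartingale.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(t_k)$ be a dyadic partition of $[0,T]$. By (g), the variable
\[
\xi_k=1_{\{\sigma\le t_k<\theta\}}(Y_{t_{k+1}}-Y_{t_k})
\]
lies in $\A_{t_k,t_{k+1}}$. It vanishes on $\{\sigma>t_k\}$, so by (U1) and (g) it lies in $\A_{t_k\vee\sigma,t_{k+1}\vee\sigma}$. By (U2), $\sum_k\xi_k\in\A_{\sigma,T}$. This sum is $Y_{\theta'}-Y_{\sigma'}$, where $\theta'$ and $\sigma'$ are $\theta$ and $\sigma$ rounded up to the partition. Refine the partition and use (U3). The second assertion follows from the identity $Y_{t\wedge\theta}-Y_{s\wedge\theta}=Y_{(t\wedge\theta)\vee s}-Y_s$, valid for any $\theta$.

(ii) Take a partition of $[s,t]$ adapted to the $H_i$. The increment over each cell has the form $\sum_i1_{A_i}(Y^i_{t_{k+1}}-Y^i_{t_k})$ with disjoint $A_i\in\F_{t_k}$. Apply (g) and (U2).
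\end{proof}

\begin{lemma}\label{lower}
Let $Q\ll P$, let $\sigma\le\tau$ be in $\T$, and let $A\in\F_\sigma$. If $Y^1,\dots,Y^n\in\Y$ have $Q$-drifts $D^{i,Q}$ and $H_1,\dots,H_n$ are disjoint predictable sets, then
\[
\sum_{i=1}^nE_Q\Big[1_A\int_\sigma^\tau1_{H_i}\,d(D^{i,Q})^-\Big]\le E_Q[1_Ac_{\sigma,\tau}(Q)].
\]
\end{lemma}

\begin{proof}
Let $\theta$ be a stopping time up to which the variations of the $D^{i,Q}$ are bounded under $Q$, and put $\theta'=(\theta\vee\sigma)\wedge\tau$. If the $H_i$ are elementary, Lemma \ref{stable} shows that $\xi=\sum_i\int_\sigma^{\theta'}1_{H_i}\,dY^i$ lies in $\A_{\sigma,\tau}$. The processes $Y^i-D^{i,Q}$ stopped at $\theta$ are bounded $Q$-martingales. Hence
\[
-\sum_iE_Q\Big[1_A\int_\sigma^{\theta'}1_{H_i}\,dD^{i,Q}\Big]=E_Q[-1_A\xi]\le E_Q[1_Ac_{\sigma,\tau}(Q)].
\]
Each term on the left is a finite signed measure in $H_i$. Disjoint predictable sets can be approximated by disjoint elementary sets with respect to the sum of the total variations of these measures. So the inequality between the outer terms holds for all disjoint predictable $H_i$. Now intersect $H_i$ with a predictable set that carries $(D^{i,Q})^-$ and is null for $(D^{i,Q})^+$, and let $\theta$ run through a localizing sequence under $Q$.
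\end{proof}

The next lemma provides a substitute for assumption (h).

\begin{lemma}\label{reference}
For every $\sigma\in\T$ there is $R\in\Q_\sigma$ with $E_R[c_{\sigma,T}(R)]\le1$ whose density process $Z$ has the following properties.
\begin{itemize}
\item[(i)] $u_\rho(\xi1_{\{Z_T>0\}})=1_{\{Z_\rho>0\}}u_\rho(\xi)$ for all $\rho\in\T$ and $\xi\in L^\infty(\F_T)$.
\item[(ii)] $-n1_{\{Z=0\}}\in\Y$ for every $n\in\N$.
\item[(iii)] If $Q\ll P$ and $\rho\le\tau$ are in $\T$, then $Z_\tau>0$ holds $Q$-a.s.\ on the event $\{Z_\rho>0,\ c_{\rho,\tau}(Q)<\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Q\in\Q_\sigma$ put $\alpha(Q)=E_Q[c_{\sigma,T}(Q)]$. By \eqref{dual},
\begin{equation}\label{static}
E[u_\sigma(\xi)]=\inf_{Q\in\Q_\sigma}\{E_Q[\xi]+\alpha(Q)\}.
\end{equation}
In particular $\alpha(Q_0)\le1/2$ for some $Q_0$. By \eqref{mean}, the set $\{\alpha\le1\}$ is stable under countable convex combinations. By the Halmos--Savage exhaustion argument, it contains a measure $R$ that dominates all its members. If $\alpha(Q)<\infty$, then $\varepsilon Q+(1-\varepsilon)Q_0$ belongs to this set for small $\varepsilon>0$, so $Q\ll R$. Thus $E[u_\sigma(\xi)]$ depends only on the $R$-class of $\xi$.

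(i) We claim that $\xi=\xi'$ $R$-a.s.\ implies $u_\rho(\xi)=u_\rho(\xi')$ $R$-a.s. Let first $\rho\ge\sigma$. Comparing both variables with their minimum and using (b), we may assume that $\xi'\le\xi$ and $u_\rho(\xi)=0$. Put $\xi_n=\xi+n(\xi'-\xi)$. Concavity gives $u_\rho(\xi_n)\le nu_\rho(\xi')$. Since $\xi_n=\xi$ $R$-a.s., \eqref{static} gives
\[
0=E[u_\sigma(\xi)]=E[u_\sigma(\xi_n)]=E[u_\sigma(u_\rho(\xi_n))]\le nE_R[u_\rho(\xi')]+1 .
\]
As $n$ is arbitrary and $u_\rho(\xi')\le0$, we get $u_\rho(\xi')=0$ $R$-a.s. For $\rho=\sigma$ the claimed equality holds $P$-a.s., so by (f) it holds for $\rho\le\sigma$. The general case follows from (U1).

The claim gives (i) on $\{Z_\rho>0\}$. On $\{Z_\rho=0\}$ both sides vanish by (g).

(ii) Let $\xi=-n1_{\{Z_T=0\}}$. By (i) and (g), $u_t(\xi)=-n1_{\{Z_t=0\}}$. This process is c\`adl\`ag and decreasing, and it is a $u$-submartingale by (b) and (f).

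(iii) By (ii) and Lemma \ref{stable}(i), $nQ(Z_\rho>0,\,Z_\tau=0\,|\,\F_\rho)\le c_{\rho,\tau}(Q)$ for every $n$.
\end{proof}

For each $\sigma\in\T$ we fix such a measure $R^\sigma$. We denote its density process by $Z^\sigma$; the superscript does not indicate stopping. Put
\[
\zeta^\sigma=\inf\{t:Z^\sigma_t=0\}\wedge T,\qquad\zeta^\sigma_n=\inf\{t:Z^\sigma_t<1/n\}\wedge T .
\]
Let $\Y_\sigma$ be the set of $Y\in\Y$ that vanish on $[0,\sigma]$ and are constant from $\zeta^\sigma$ on.

Under (h), the process $u_t(\xi)$ has a c\`adl\`ag version which is a submartingale (\cite{D}, \cite{BN}). In general the following remains true.

\begin{lemma}\label{regular}
Let $\sigma\in\T$ and let $\xi\in L^\infty(\F_T)$ satisfy $u_\sigma(\xi)=0$. There is a $P$-semimartingale $\overline G$ such that $\overline G_\rho=Z^\sigma_\rho\,u_\rho(\xi)$ for all $\rho\in\T$.
\end{lemma}

\begin{proof}
Write $R=R^\sigma$, $Z=Z^\sigma$ and $G_t=Z_tu_t(\xi)$. On $\{t\le\sigma\}$ we have $u_t(\xi)=u_{t\wedge\sigma}(\xi)=0$. Hence $u_t(\xi)=u_{t\vee\sigma}(\xi)$. Given a partition $(t_k)$, put
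\[
d_k=u_{t_{k+1}}(\xi)-u_{t_k}(\xi),\qquad A_k=\{E[G_{t_{k+1}}-G_{t_k}|\F_{t_k}]<0\}.
\]
Then $1_{A_k}d_k\in\A_{t_k\vee\sigma,t_{k+1}\vee\sigma}$, so $\sum_k1_{A_k}d_k\in\A_{\sigma,T}$. By \eqref{mean},
\[
\sum_kE\big[(E[G_{t_{k+1}}-G_{t_k}|\F_{t_k}])^-\big]=-E_R\Big[\sum_k1_{A_k}d_k\Big]\le1 .
\]
Following Rao \cite{Rao}, let $G'_t$ be the essential supremum, over the partitions of $[t,T]$, of $E[\sum_k(E[G_{t_{k+1}}-G_{t_k}|\F_{t_k}])^-\,|\,\F_t]$. These variables increase under refinement, by Jensen's inequality. So $G'_t$ is integrable, and
\[
G'_s\ge(E[G_t-G_s|\F_s])^-+E[G'_t|\F_s],\qquad s\le t .
\]
Thus $G'$ is a supermartingale and $G+G'$ is a submartingale. Consequently the right limits of $G$ along the dyadic times exist a.s.\ and define a c\`adl\`ag semimartingale $\overline G$, with $\overline G_T=G_T$.

Let $\rho\in\T$. Let $\rho_j$ be the first point of the $j$-th dyadic partition strictly after $\rho$, with $\rho_j=T$ on $\{\rho=T\}$. Put
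\[
\eta_j=\sum_t1_{\{\rho_j=t\}}u_t(\xi)=\sum_t1_{\{\rho_j=t\}}u_{t\vee\rho}(\xi).
\]
The events $\{\rho_j=t\}$ belong to $\F_\rho$. So (b), (f) and (g) give
\[
u_\rho(\eta_j)=u_\rho(\xi),\qquad u_\rho(\xi-\eta_j)=0 .
\]
Moreover $|\eta_j|\le\|\xi\|_\infty$ and $Z_{\rho_j}\eta_j\to\overline G_\rho$. Hence $\overline G_\rho=0$ on $\{Z_\rho=0\}$, and on $A=\{Z_\rho>0\}$ the $\eta_j$ converge to the $\F_\rho$-measurable variable $\eta=\overline G_\rho/Z_\rho$. Applying (U3) to $1_A\eta_j$ gives $\eta\ge u_\rho(\xi)$ on $A$. Applying it to $1_A(\xi-\eta_j)$ gives $u_\rho(\xi)\ge\eta$ on $A$.
\end{proof}

\begin{proposition}\label{variational}
For all $Q\ll P$, all $\sigma\le\tau$ in $\T$ and all $A\in\F_\sigma$,
\[
E_Q[1_Ac_{\sigma,\tau}(Q)]=\sup_{Y\in\Y_\sigma}E_Q[1_A(Y_\sigma-Y_\tau)].
\]
\end{proposition}

\begin{proof}
The inequality $\ge$ follows from Lemma \ref{stable}(i). Write $Z=Z^\sigma$. If $Q(A\cap\{Z_\tau=0\})>0$, the processes $-n1_{\{Z=0\}}\in\Y_\sigma$ make the supremum infinite. So assume that $Z_\tau>0$ $Q$-a.s.\ on $A$.

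In \eqref{mean} it suffices to consider $\xi\in L^\infty(\F_\tau)$ with $u_\sigma(\xi)=0$. Take $\overline G$ from Lemma \ref{regular} and put $U=1_{\{Z>0\}}\overline G/Z$. This process is right-continuous. By Lemma \ref{reference}(i),
\[
U_\rho=1_{\{Z_\rho>0\}}u_\rho(\xi)=u_\rho(\xi1_{\{Z_T>0\}}),\qquad\rho\in\T .
\]
Hence $U$ is a $u$-submartingale, bounded by $\|\xi\|_\infty$ and null on $[0,\sigma]$.

Let $Y^n$ be $U$ stopped at $\zeta^\sigma_n$. It is a $u$-submartingale by Lemma \ref{stable}(i). It coincides with the semimartingale $\overline G/(Z\vee\frac1n)$ on $[0,\zeta_n^\sigma)$ and is constant from $\zeta^\sigma_n$ on, so it is a semimartingale. Thus $Y^n\in\Y_\sigma$. On $\{Z_\tau>0\}$ we have $\zeta^\sigma_n\ge\tau$ for large $n$, and then $Y^n_\tau=\xi$. By bounded convergence, $E_Q[1_A(Y^n_\sigma-Y^n_\tau)]\to E_Q[-1_A\xi]$.
\end{proof}

\begin{proposition}\label{clock}
For every noise $X$ there is a clock $C$ such that $dD^-\ll dC$ whenever $D$ is the $P$-drift of a process in $\bigcup_{\sigma\in\T}\Y_\sigma$. Every clock has this property if (h) holds, or if $X$ is complete and $u$ is sensitive.
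\end{proposition}

\begin{proof}
\textit{Step 1: one starting time.} Fix a dyadic $r<T$. For $Y\in\Y$, with $P$-drift $D$, define a measure on $\Pred$ by
\[
\lambda_Y(H)=E_{R^r}\Big[\int_r^T1_H\,d(D^{R^r})^-\Big].
\]
The least upper bound of these measures is the measure $\lambda(H)=\sup\sum_i\lambda_{Y^i}(H_i)$, the supremum being over finite predictable partitions $(H_i)$ of $H$ and over $Y^i\in\Y$. By Lemma \ref{lower} its mass is at most $1$. Put
\[
\pi_r(H)=\lambda(H)+E\Big[\frac{\int_0^T1_H\,d[Z^r]}{1+[Z^r]_T}\Big]+P\{\omega:(\zeta^r(\omega),\omega)\in H\}.
\]
This measure has mass at most $3$ and vanishes on evanescent sets.

Suppose that $\pi_r(H)=0$ and let $Y\in\Y$. Then $\int_0^\cdot1_H\,dZ^r=0$. By \eqref{girsanov}, $1_H\,dD^{R^r}=1_H\,dD$ under $R^r$. Therefore
\[
0=\lambda_Y(H)=E\Big[\int_r^T1_HZ^r_-\,dD^-\Big].
\]
Now $Z^r_->0$ strictly before $\zeta^r$, and $H$ a.s.\ misses the graph of $\zeta^r$. So $D^-$ does not charge $H\cap\sint{r}{\zeta^r}$.

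\smallskip
\textit{Step 2: all starting times.} Let $\sigma\in\T$. Apply Lemma \ref{reference}(iii) to $Z^r$, with $Q=R^\sigma$, $\rho=\sigma$ and $\tau=T$. Since $Z^r_\sigma=1$ on $\{\sigma\le r\}$, the event $\{\sigma\le r,\ Z^r_T=0\}$ is $R^\sigma$-null. For each $t$ it contains the event $\{\sigma\le r,\ Z^r_t=0\}\in\F_t$, on which therefore $Z^\sigma_t=0$ a.s. Using all dyadic $t$, we get $\zeta^\sigma\le\zeta^r$ on $\{\sigma\le r\}$. Every nonempty interval $[\sigma,t)$ contains a dyadic point. Hence, up to an evanescent set,
\[
\sint{\sigma}{\zeta^\sigma}\subset\bigcup_r\ \sint{r}{\zeta^r}.
\]
Choose summable weights $a_r>0$ and define $C$ by $\pi_C=\pi_{C^0}+\sum_ra_r\pi_r$. By Step 1, this clock has the required property.

\smallskip
\textit{Step 3: the special cases.} Under (h), Lemma \ref{lower} with $Q=P$ gives $D^-=0$ for every $Y\in\Y$.

Suppose that $X$ is complete and $u$ is sensitive. Let $C$ be any clock, let $\pi_C(H)=0$, and let $Y=Y_0+M+D\in\Y$. Since $M$ is driven by $X$, we have $\int_0^\cdot1_H\,dM=0$. So $1_H\,dD^Q=1_H\,dD$ under every $Q\ll P$. Put $\xi=-\min(1,\int_0^T1_H\,dD^-)$. Lemma \ref{lower} gives $E_Q[\xi|\F_0]+c_{0,T}(Q)\ge0$ for every $Q$. By \eqref{dual}, $\xi\in\A_{0,T}$, and so $\xi=0$.
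\end{proof}

The integrand can now be constructed.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a clock with the property in Proposition \ref{clock}. For $Y=Y_0+M+D\in\Y$, let $z$ be associated with $M$ by Lemma \ref{projection}. Write the Lebesgue decomposition of $D$ as $dD=b\,dC+1_\Sigma\,dD$, where $b$ is a real predictable process and $\Sigma$ is a predictable $\pi_C$-null set. Define the affine integrand
\[
\ell^Y(t,q)=-(z_t|q)-b_t,
\]
with $\ell^Y=0$ for $Y=0$. If $Q$ is driven by $X$ and has kernel $q$, then \eqref{girsanov} and Lemma \ref{projection} give $dD^Q=-\ell^Y(t,q_t)\,dC+1_\Sigma\,dD$. The two terms are mutually singular, so
\begin{equation}\label{negative}
d(D^Q)^-=\ell^Y(t,q_t)^+\,dC+1_\Sigma\,dD^-\qquad Q\text{-a.s.}
\end{equation}
Apply Lemma \ref{supremum} to the family $(\ell^Y)_{Y\in\Y}$. We obtain a sequence $(Y^n)$ in $\Y$, in which we may take $Y^1=0$. Set
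\[
f(t,q)=\sup_n\ell^{Y^n}(t,q)\quad\text{for }q\in K_t,\qquad f(t,q)=+\infty\quad\text{otherwise}.
\]
This function is nonnegative, convex and lower semi-continuous in $q$. It is predictable by Fubini's theorem for the kernel $\kappa$. So it is a convex integrand.

Fix $Q$ driven by $X$, times $\sigma\le\tau$ in $\T$, and $A\in\F_\sigma$. Given $n$, choose a predictable partition $H_1,\dots,H_n$ such that $\ell^{Y^i}(t,q_t)=\max_{j\le n}\ell^{Y^j}(t,q_t)$ on $H_i$. By \eqref{negative} and Lemma \ref{lower},
\[
E_Q\Big[1_A\int_\sigma^\tau\max_{j\le n}\ell^{Y^j}(t,q_t)\,dC_t\Big]\le E_Q[1_Ac_{\sigma,\tau}(Q)].
\]
Monotone convergence gives
\begin{equation}\label{half}
E_Q\Big[1_A\int_\sigma^\tau f(t,q_t)\,dC_t\Big]\le E_Q[1_Ac_{\sigma,\tau}(Q)].
\end{equation}

Conversely, let $Y\in\Y_\sigma$. The last term in \eqref{negative} vanishes by the choice of $C$. Also $\ell^Y(t,q_t)^+\le f(t,q_t)$ $\pi_C$-a.e., by Lemma \ref{supremum}. So \eqref{drift} gives
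\[
E_Q[1_A(Y_\sigma-Y_\tau)]\le E_Q\Big[1_A\int_\sigma^\tau f(t,q_t)\,dC_t\Big].
\]
By Proposition \ref{variational}, equality holds in \eqref{half}. Since $A$ is arbitrary, this proves (i).

Part (ii) follows from (i) and \eqref{dual}. The assertions on the clock in (iii) follow from Proposition \ref{clock}. Under (h), formula \eqref{rep} for $Q=P$ gives $f(t,0)=0$ outside a predictable $\pi_C$-null set, on which we redefine $f$ to be $0$ on $K_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(i) Condition \eqref{norm} is necessary by (d). Assume it, denote the right side of \eqref{rep} by $\gamma_{\sigma,\tau}(Q)$, and define $u$ by \eqref{repu}. Since $0\le\gamma_{\sigma,\tau}\le\gamma_{\sigma,T}$, (d) holds. Properties (a), (b), (c), (e) and (g) are immediate from the formula, and $u_{\sigma,\tau}$ takes bounded values.

For (f) we use pasting. Let $Q\ll P$ and $Q'\in\Q_\tau$ have density processes $Z$ and $Z'$, and let $Q\otimes_\tau Q'$ have density $Z_\tau Z'_T$. Its kernel is $q$ up to $\tau$, and it is $q'$ after $\tau$ on $\{Z_\tau>0\}$. Every $Q$ equals $Q\otimes_\tau Q'$ for some $Q'$: take $Z'_T=Z_T/Z_\tau$ on $\{Z_\tau>0\}$ and $Z'_T=1$ elsewhere. For $\sigma\le\tau\le\upsilon$, $\xi\in L^\infty(\F_\upsilon)$, $Q\in\Q_\sigma$ and $Q''=Q\otimes_\tau Q'$, we get
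\[
E_{Q''}[\xi|\F_\sigma]+\gamma_{\sigma,\upsilon}(Q'')
=E_Q\big[E_{Q'}[\xi|\F_\tau]+\gamma_{\tau,\upsilon}(Q')\,\big|\,\F_\sigma\big]+\gamma_{\sigma,\tau}(Q).
\]
Densities of measures in $\Q_\tau$ can be glued along a countable $\F_\tau$-measurable partition, and the kernels are glued in the same way. So, for each $\varepsilon>0$, a single $Q'$ makes the inner expression at most $u_{\tau,\upsilon}(\xi)+\varepsilon$ a.s. Taking the essential infimum over $Q'$ and then over $Q$ proves (f).

By \eqref{repu}, $c_{\sigma,\tau}(Q)\le\gamma_{\sigma,\tau}(Q)$ for $Q\in\Q_\sigma$. Writing $Q=Q\otimes_\sigma Q'$ extends this to every $Q\ll P$.

For the reverse inequality, fix $Q$ and $n$. Apply Lemma \ref{minorant} with $\beta_t=\min(f(t,q_t),n)-1/n$, and write $\ell(t,\cdot)=(z_t|\cdot)-g_t$. Subtracting $1_\Xi\int z(t,x)\,\nu(\{t\},dx)$ from $z_t$ does not change $\ell$ on $K_t$. So we may assume that $\int z(t,x)\,\nu(\{t\},dx)=0$. For $k\in\N$ put
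\[
H=\{\beta>0,\ \|z\|_*+|g|\le k\},\qquad Y=\int_0^\cdot1_Hg\,dC-(1_Hz)\bullet X .
\]
The process $Y$ is well defined and locally bounded. Let $\theta$ be a stopping time up to which it is bounded, and put $\xi=Y_{\tau\wedge\theta}-Y_{\sigma\wedge\theta}$. Under any $Q'\ll P$, the drift of $Y$ up to $\theta$ is $-\int_0^\cdot1_H\ell(t,q'_t)\,dC_t$. Since $\ell\le f$, \eqref{drift} gives $E_{Q'}[-\xi|\F_\sigma]\le\gamma_{\sigma,\tau}(Q')$. Hence $\xi\in\A_{\sigma,\tau}$. Under $Q$ the drift is decreasing, so
\[
c_{\sigma,\tau}(Q)\ge E_Q[-\xi|\F_\sigma]=E_Q\Big[\int_{\sigma\wedge\theta}^{\tau\wedge\theta}1_H\beta\,dC\,\Big|\,\F_\sigma\Big].
\]
Let $\theta$ run through a localizing sequence, then let $k\to\infty$, and then $n\to\infty$. The right side increases to $\gamma_{\sigma,\tau}(Q)$.

\smallskip
(ii) For dyadic $r<T$ put
\[
\Gamma_r=\sint{r}{T}\cap\{Z^r_->0\}=\bigcup_n\ \sint{r}{\zeta^r_n},
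\]
and let $\Lambda$ be the complement of $\bigcup_r\Gamma_r$. By Lemma \ref{reference}(iii), $Q$-a.s.\ on $\{c_{\sigma,\tau}(Q)<\infty\}$ we have $Z^r_\tau>0$ for every dyadic $r\in[\sigma,\tau)$, and so $(r,\tau]$ is contained in the section of $\Gamma_r$. Thus $\Lambda$ is forbidden.

Suppose that $f$ and $f'$ do not agree $\pi_C$-a.e.\ on some $\Gamma_r$. Exchange them if necessary, and apply Lemma \ref{selection} of the Appendix. We find $n\in\N$, a predictable set $H\subset\sint{r}{\zeta^r_n}$ with $\pi_C(H)>0$, and a predictable function $p$ such that, on $H$,
\[
f(t,p_t)<f'(t,p_t),\qquad f(t,p_t)+\int\Phi(p_t)\,d\kappa_t\le n .
\]
In particular $p_t\in K_t$ on $H$. Let $q^r$ be the kernel of $R^r$. Define $h=p$ on $H$, $h=q^r$ on $\sint{r}{\zeta^r_n}\setminus H$, and $h=0$ elsewhere. On $\sint{r}{\zeta^r_n}$ we have $Z^r_-\ge1/n$, and \eqref{rep} gives $E[\int_r^TZ^r_-f(t,q^r_t)\,dC_t]\le1$. Hence $h$ is integrable and $\int_r^{\zeta^r_n}f(t,h_t)\,dC_t<\infty$ a.s.

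The stochastic exponential $Z=\mathcal E(h\bullet X)$ is a nonnegative local martingale. We have $\pi_C(H\cap\{Z_->0\})>0$. Otherwise $Z$ would solve the same linear equation as $Z^r$ stopped at $\zeta^r_n$. The two processes would then coincide, giving $Z_-\ge1/n$ on $H$, a contradiction.

By localization, choose a stopping time $\theta$ with $r\le\theta\le\zeta^r_n$ such that $Z$ stopped at $\theta$ is a martingale, $\int_r^\theta f(t,h_t)\,dC_t$ is bounded, and
\[
\pi_C(H\cap\sint{r}{\theta}\cap\{Z_->0\})>0 .
\]
Let $Q$ have density $Z_\theta$. Consider the two measures on $\Pred$
\[
J\mapsto E_Q\Big[\int_r^\theta1_Jf(t,h_t)\,dC_t\Big],\qquad J\mapsto E_Q\Big[\int_r^\theta1_Jf'(t,h_t)\,dC_t\Big].
\]
The first is finite. They agree on each rectangle $(s,t]\times A$: apply \eqref{rep} with $\sigma=(s\vee r)\wedge\theta$ and $\tau=(t\vee r)\wedge\theta$, and integrate over $A\cap\{s<\theta\}\in\F_\sigma$. So they are equal. But the second is strictly larger on $H$, a contradiction.
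\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $f(t,0)=0$, then \eqref{norm} holds with $Q=P$, and the resulting utility satisfies (h). Under (h), forbidden sets are evanescent. Now combine Theorems \ref{main} and \ref{converse}.

(ii) The acceptance sets are cones, so $c$ takes only the values $0$ and $+\infty$. Hence $2f$ also satisfies \eqref{rep}. By Theorem \ref{converse}(ii), $f=2f$ outside the union of $\Lambda$ and a predictable $\pi_C$-null set. Put $f=+\infty$ on this union.
\end{proof}

\section{Appendix}

Here we prove the statements of Section \ref{s2}. The first two proofs use the standard projections on continuous martingales and on random measures; see \cite[III.4]{JS}.

\medskip
\begin{proof}[Proof of Proposition \ref{noise}]
We use the following criterion. Let $N$ be a local martingale and $h$ a predictable function such that
\[
N^c=\sum_k\int_0^\cdot h(t,k)\,dW^k_t,\qquad\Delta N_t=\int h(t,x)\,\mu(\{t\},dx).
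\]
The predictable projection of $\Delta N$ vanishes, and $\sum_{t\le\cdot}(\Delta N_t)^2/(1+|\Delta N_t|)$ is locally integrable. So $h$ is integrable. Since $N-N_0$ and $h\bullet X$ have the same continuous part and the same jumps, $N$ is driven by $X$.

Let $(N^n)$ be a sequence of local martingales. Obtain $W$ from their continuous parts by Kunita--Watanabe orthogonalization. Let $\Xi=\R^\N$ and $y_t=(\Delta N^n_t)_n$. The measure $\sum_{t:\,y_t\ne0}\delta_{(t,y_t)}$ is an integer-valued random measure; its $\sigma$-finiteness is seen by localizing on the sets $\{|x_n|>1/k\}$. Let $J$ be the set of times at which its compensator has an atom. This set is a countable union of graphs of predictable times. Put
\[
\mu=\sum_{t:\ y_t\ne0\text{ or }t\in J}\delta_{(t,y_t)} .
\]
Then $\nu(\{t\}\times\Xi)=1_J(t)$, so $X=(W,\mu)$ is a noise. It drives $N^n$, by the criterion with $h(t,x)=x_n$ on $\Xi$.

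If $L^1(\F_T)$ is separable, so is $L^2(\F_T)$. Then the martingale space $\mathcal H^1$ is separable too, because square-integrable martingales are dense in it. Apply the construction to a dense sequence $(N^n)$. Given $N\in\mathcal H^1$, choose $(n_j)$ with $[N-N^{n_j}]_T\to0$ a.s. The part of $N^c$ orthogonal to all the $W^k$ has quadratic variation at most $[N-N^{n_j}]_T$ for each $j$, so it vanishes. Also $\Delta N^{n_j}\to\Delta N$ uniformly in time, a.s. The criterion therefore applies, with $h(t,x)=\lim_jx_{n_j}$ on $\Xi$ where this limit exists and is finite, and $h(t,x)=0$ at the other points of $\Xi$. Finally, every local martingale null at $0$ is locally in $\mathcal H^1$, so $X$ is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{projection}]
For $k\in I$ let $z(\cdot,k)=d\langle M,W^k\rangle/d\langle W^k\rangle$. By orthogonality, $\sum_k\int_0^Tz(t,k)^2\,d\langle W^k\rangle_t\le\langle M^c\rangle_T$.

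On $\Xi$, let $z$ be the conditional expectation of $\Delta M_t(\omega)$ given $\Pred\otimes\Bor(\Xi)$ under the measure $P(d\omega)\mu(\omega;dt,dx)$, which is $\sigma$-finite on that $\sigma$-algebra. Then $z$ is bounded on $\Xi$. By Jensen's inequality, $E[\int_0^\theta\int_\Xi z^2\,d\nu]\le E[[M]_\theta]$ for every stopping time $\theta$. As $[M]$ is locally integrable, $\int z^2\,dm<\infty$ a.s. Hence $z_t\in V_t^*$ outside a predictable $\pi_C$-null set, on which we put $z=0$.

For integrable $h$ we have
\[
[M,h\bullet X]=\sum_k\int_0^\cdot z(t,k)h(t,k)\,d\langle W^k\rangle_t+\int_0^\cdot\!\!\int_\Xi\Delta M_t\,h(t,x)\,\mu(dt,dx).
\]
This process has locally integrable variation, because $M$ has bounded jumps. By the definition of $z$, the compensator of the last term is $\int_0^\cdot\int_\Xi zh\,d\nu$. This proves the formula. The last assertion is clear from the construction.
\end{proof}

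Fix a countable algebra generating $\Bor(S)$, and let $(\varphi_n)$ enumerate the rational-valued simple functions over it. Let $(e_j)$ enumerate the predictable functions $\varphi_n1_{\{w>1/k\}}$. Since $\kappa_t(w>1/k)<\infty$ and $\Phi(2q)\le4\Phi(q)$, the $e_j$ are dense in every $V_t(\omega)$.

\medskip
\begin{proof}[Proof of Lemma \ref{supremum}]
For $\ell=(z|\cdot)-g\in\mathcal L$ consider the predictable processes
\[
a^\ell_{jk}(t)=\ell(t,e_j)-\|z_t\|_*/k,\qquad j,k\ge1 .
\]
Choose a sequence $(\ell^n)$ in $\mathcal L$ such that, for all $j$ and $k$, $\sup_na^{\ell^n}_{jk}$ is the $\pi_C$-essential supremum of $(a^\ell_{jk})_{\ell\in\mathcal L}$. Fix $\ell\in\mathcal L$. Outside one $\pi_C$-null set, $a^\ell_{jk}\le\sup_na^{\ell^n}_{jk}$ for all $j,k$. At such a point, given $q\in V_t$ and $k$, choose $j$ with $\|q-e_j\|<1/k$. Then
\[
\ell(t,q)-2\|z_t\|_*/k\le a^\ell_{jk}(t)\le\sup_na^{\ell^n}_{jk}(t)\le\sup_n\ell^n(t,q).
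\]
Let $k\to\infty$.
\end{proof}

The next lemma reduces measurable selection in the varying spaces $V_t$ to selection in $\R$. Let $\overline\Pred$ be the $\pi_C$-completion of $\Pred$.

\begin{lemma}\label{selection}
There is a Borel function $\chi$ on $\R\times S$ such that, for every $\sigma$-finite measure on $S$, each real Borel function on $S$ is a.e.\ equal to $\chi(\vartheta,\cdot)$ for some $\vartheta$.

If $G\in\overline\Pred\otimes\Bor(\R)$, the projection of $G$ on $(0,T]\times\Omega$ belongs to $\overline\Pred$. Moreover there is a predictable process $\vartheta$ with $(t,\omega,\vartheta_t(\omega))\in G$ for $\pi_C$-almost all $(t,\omega)$ in this projection, and $\chi(\vartheta_t(\omega),x)$ is a predictable function.
\end{lemma}

\begin{proof}
Identify $\R$ with $\N^\N$ by a Borel isomorphism. For $\vartheta=(n_k)$ put $\chi(\vartheta,x)=\lim_k\varphi_{n_k}(x)$ where this limit exists and is finite, and $0$ elsewhere. For any finite measure, the $\varphi_n$ are dense for convergence in measure, so each Borel function is an a.e.\ limit of a sequence of them. A $\sigma$-finite measure is equivalent to a finite one, and the first assertion follows. The second is the measurable projection and selection theorem \cite[Theorems III.22 and III.23]{CV}, followed by a modification on a $\pi_C$-null set.
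\end{proof}

\begin{proof}[Proof of Lemma \ref{minorant}]
A nonnegative, convex, lower semi-continuous function is the supremum of its continuous affine minorants, also when it is identically $+\infty$. So at each $(t,\omega)$ there is $z\in V_t^*$ with
\begin{equation}\label{support}
\beta_t+(z|p-q_t)\le f(t,p)\qquad\text{for all }p\in V_t .
\end{equation}
Put $b_{jk}(t)=\inf\{f(t,p):\|p-e_j\|<1/k\}$. Writing $p=\chi(\vartheta,\cdot)$ shows that each set $\{b_{jk}<a\}$ is the projection of a set in $\Pred\otimes\Bor(\R)$. So $b_{jk}$ is $\overline\Pred$-measurable. By the estimate used in the proof of Lemma \ref{supremum}, \eqref{support} is equivalent to the countably many inequalities
\[
\beta_t+(z|e_j-q_t)-\|z\|_*/k\le b_{jk}(t),\qquad j,k\ge1 .
\]
Hence the set of $(t,\omega,\vartheta)$ for which $z=\chi(\vartheta,\cdot)$ lies in $V_t^*$ and satisfies \eqref{support} belongs to $\overline\Pred\otimes\Bor(\R)$. Its projection is all of $(0,T]\times\Omega$. Lemma \ref{selection} provides a predictable function $z$ that lies in $V_t^*$ and satisfies \eqref{support} outside a predictable $\pi_C$-null set. Put $z=0$ on that set, and take $\ell(t,p)=\beta_t+(z_t|p-q_t)$.
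\end{proof}

\end{document}
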